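\documentclass[11pt]{article}

\usepackage{amssymb, amsmath, amsthm}
\usepackage{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{observation}[theorem]{Observation}

\newcommand{\E}{\mathbb{E}}
\newcommand{\ALG}{\mathrm{ALG}}
\newcommand{\LP}{\mathrm{LP}}
\newcommand{\eps}{\varepsilon}

\title{Static Prices for Complements: Beyond One Third}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We consider a seller who posts one fixed price per item to single-minded buyers with independent values, who arrive in an unknown order.
When every buyer wants two items this is the prophet inequality for matchings with edge arrivals, and the best known guarantee for such prices has been $1/3$ of the optimal welfare (Gravin and Wang). For bundles of at most $d$ items it has been $1/(d+1)$ (Correa, Cristi, Fielbaum, Pollner and Weinberg).
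We show that neither bound is tight for single-minded buyers. Static prices guarantee $0.336$ in every graph, and strictly more than $1/(d+1)$ for every $d\ge 2$.
The results hold for continuous distributions, and for arbitrary distributions when ties may be broken at random.
\end{abstract}

\section{Introduction}

Many goods are useful only in combination. A passenger with a connection needs a seat on both flights, and a shipper needs capacity on every leg of a route. A seller of such goods usually has to answer each request before seeing the next one, and a single sale can then spoil several later ones: it takes one leg from this route and one from that route, and leaves the remaining legs without a buyer.

The simplest way to run such a market is to put a price on each item, leave the prices unchanged, and let buyers help themselves. The seller then does not need to identify the buyers, to know their order, or to react to earlier sales. In this paper we ask how much welfare such \emph{static prices} can guarantee.

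We represent the market by a graph whose vertices are the items and whose edges are the buyers. Each buyer has a random value for the pair of items on her edge, and has no use for either item alone. Buyers of larger bundles are represented by hyper-edges. The seller knows the distributions and posts the prices. The buyers then arrive one at a time, and each takes her bundle if it is still available and her value exceeds its total price. We compare the expected welfare to that of a \emph{prophet}, who sees all the values and picks the best matching.

Gravin and Wang \cite{GW23} showed that static prices obtain $1/3$ of the prophet's welfare in bipartite graphs. Correa et al.\ \cite{CCFPW24} extended this to $1/(d+1)$ for all buyers who want at most $d$ items, and proved that no prices do better in that generality. Their hard instance, however, relies on a buyer who is willing to substitute one item for another. This leaves a natural question: when each buyer wants one specific bundle, as in the matching problem, can static prices beat $1/(d+1)$? To our knowledge this has been open for every $d\geq 2$, even in bipartite graphs.

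Both papers use \emph{balanced} prices, under which the price of an item equals the expected surplus of the buyers who want it. These prices can indeed lose a factor of $3$. Consider three items $u,v,z$ and a small $\delta>0$. The first buyer values $\{u,z\}$ at $1+3\delta$. The second values $\{u,v\}$ at $2$. The third values $\{u,v\}$ at $1/\delta+2+\delta$ with probability $\delta$, and at $0$ otherwise. The balanced prices of $u,v,z$ (as defined in Section \ref{sec:model}) are $1+\delta$, $1$ and $\delta$. The first buyer buys and blocks the other two, so the welfare is $1+3\delta$, while the prophet gets $3+\delta^2$. Notice that the valuable bundle $\{u,v\}$ is blocked with certainty, although only one of its items is ever paid for. Our prices are designed to rule out this situation.

\vspace{2mm}

\noindent \textbf{Our Results:}\\
We answer the question in the affirmative for every $d\ge 2$. All our guarantees hold for every arrival order with the same prices, and against the ex-ante relaxation, which is a stronger benchmark than the prophet. We first state them for continuous distributions. We start with graphs, which need not be bipartite and may have parallel edges.

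\vspace{2mm}

\noindent \textbf{Theorem:} \emph{In every graph there are static prices whose expected welfare is at least a $0.336$ fraction of the optimal welfare.}

\vspace{2mm}

The prices have three parts. The first is a discounted balanced price. The second is a surcharge, which is just high enough to keep the demand for each item below a fixed cap. Under the cap, a bundle that is blocked very often must sometimes have \emph{both} of its items sold, and this extra revenue more than pays for the discount. The surcharge creates a problem of its own: an expensive item may remain unsold because its cheap neighbors are taken first by buyers of negligible value. The third part therefore adds a fraction of each surcharge to the prices of the neighboring items, so that either the item or its neighbors bring in revenue.

For larger bundles we use a different construction. We show that if balanced prices do not already beat $1/(d+1)$, then one of two nearby price vectors does. All three vectors are minimizers of convex functions.

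\vspace{2mm}

\noindent \textbf{Theorem:} \emph{For every $d\geq 2$ and every hyper-graph with edges of size at most $d$, there are static prices whose expected welfare is at least a $\frac{1}{d+1-10^{-7d}}$ fraction of the optimal welfare.}

\vspace{2mm}

For $d=1$ the ratio $1/2$ cannot be improved by any online algorithm, so the theorem covers all the values of $d$ for which it could hold. Together with \cite{CCFPW24}, it shows that the best ratio of static prices is strictly higher for single-minded buyers than for general ones. Both theorems extend to arbitrary distributions if a buyer whose value exactly equals her price is served with a probability that is fixed in advance (Section \ref{sec:atoms}).

We do not determine the optimal ratio of static prices, and the improvement for general $d$ is very small. The prices in the first theorem come from Brouwer's theorem, and we do not give an efficient algorithm for finding them.

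\vspace{2mm}

\noindent \textbf{Related Literature:}\\
For a single item, Samuel-Cahn \cite{SC84} showed that one fixed price attains the optimal ratio of $1/2$. The practice of bounding revenue and buyer surplus separately, which we follow, was developed in \cite{KW12,FGL15,DFKL20}. The last of these gives the ratio $1/(4d-2)$ for bundles of size $d$. The closest works to ours are \cite{GW23} and \cite{CCFPW24}, from which we take the idea of defining prices as a fixed point of the surplus. They count only the surplus of buyers whom the prophet serves, while we count all buyers.

Algorithms that are not restricted to static item prices were already known to beat $1/3$. Ezra, Feldman, Gravin and Tang \cite{EFGT22} obtained $0.337$ using online contention resolution. MacRury, Ma and Grammel \cite{MMG23} improved this to $0.344$ in general graphs and $0.349$ in bipartite graphs, and Ma, MacRury and Zhang \cite{MMZ26} beat $1/(d+1)$ for all $d\ge2$. These algorithms give each buyer her own threshold, and they turn her away with a probability that is computed from the sequence of buyers who came before her. Our ratio for graphs is lower than theirs. What is new here is that a list of item prices, written before anyone arrives, already passes the barrier. We use two ideas from this line of work. One is that a union bound over the items of a bundle has slack whenever two of them are sold together. The other is to certify this slack by a pair of buyers whom nothing else can block. In \cite{MMZ26} the slack is exploited in hyper-graphs, as it is in our Claim \ref{claim:double}.

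Controlling demand by the dual prices of a relaxation with reduced supply is a familiar tool when items have many copies (see, e.g., \cite{CDHW25}). Our surcharge plays a similar role with a single copy. Static prices for many copies are studied in \cite{CDL24,CDHW25,Huang26}, and static bundle prices in \cite{FPT25}. Excluding ties, or breaking them at random, is common in this literature (e.g., \cite{CDL24,Huang26}).

\section{Model}
\label{sec:model}

There is a finite set $V$ of items, with one copy of each, and a finite set $E$ of buyers. Buyer $e$ wants a nonempty bundle of at most $d$ items, which we also denote by $e$. Different buyers may want the same bundle. Her value $w_e\ge 0$ has a finite mean, and the values are independent. Until Section \ref{sec:atoms} we assume that the distributions are \emph{continuous}, meaning that $\Pr[w_e=t]=0$ for every $t>0$. An atom at $0$ is allowed.

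The seller posts a price vector $\pi\in\mathbb{R}_{\ge0}^V$. We write $\pi(e)=\sum_{v\in e}\pi_v$ and $|\pi|=\sum_v\pi_v$. Buyer $e$ is \emph{active} if $w_e>\pi(e)$. The buyers arrive in an order that may depend on the distributions and the prices, but not on the realized values. A buyer buys if and only if she is active and all her items are unsold when she arrives. We denote the expected total value of the buyers who buy by $\ALG(\pi)$. Our prices never depend on the order, and every bound on $\ALG(\pi)$ below holds for every order.

The following quantities are continuous in $\pi$ and do not depend on the order:
\[
x_e(\pi)=\Pr[w_e>\pi(e)],\qquad s_e(\pi)=\E[(w_e-\pi(e))^+]=\int_{\pi(e)}^\infty\Pr[w_e>t]\,dt,
\]
\[
S_v(\pi)=\sum_{e\ni v}s_e(\pi),\qquad R(\pi)=\sum_e s_e(\pi),\qquad D(\pi)=|\pi|+R(\pi).
\]
We call $s_e$ the \emph{surplus} of $e$, and we omit the argument $\pi$ when it is clear. Any set of buyers with disjoint bundles has total value at most $|\pi|+\sum_e(w_e-\pi(e))^+$. The expected optimal welfare is therefore at most
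\[
\LP=\min_{\pi\ge0}D(\pi),
\]
which is our benchmark.\footnote{This is the dual of the ex-ante relaxation, in which each item has to be sold at most once only in expectation.}

Fix the prices and the order. Let $\sigma_v$ be the probability that item $v$ is eventually sold, and let $N_e$ be the number of items of $e$ that are eventually sold. Let $f_e$ be the probability that all the items of $e$ are unsold when $e$ arrives. The slack in the union bound for $f_e$ is
\[
g_e=f_e-1+\sum_{v\in e}\sigma_v .
\]

\begin{observation}
\label{obs:accounting}
For every price vector $\pi$,
\begin{equation}
\label{eq:accounting}
\ALG(\pi)=\sum_v\pi_v\sigma_v+\sum_e f_es_e=R+\sum_v\sigma_v(\pi_v-S_v)+\sum_e s_eg_e .
\end{equation}
Moreover, $f_e\ge\Pr[N_e=0]$, $g_e\ge\Pr[N_e\ge2]$ and $g_e\ge\Pr[e\text{ buys}]$ for every buyer $e$.
\end{observation}
\begin{proof}
Welfare is revenue plus utility. The value $w_e$ is independent of what was sold before $e$ arrives, so her expected utility is $f_es_e$. This gives the first equality, and substituting the definition of $g_e$ gives the second. The bound on $f_e$ is immediate. Let $Y_e$ indicate that some item of $e$ is sold before she arrives, so that $g_e=\E[N_e-Y_e]$. The variable $N_e-Y_e$ is never negative, and it is at least $1$ if $N_e\ge2$ or if $e$ buys.
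\end{proof}

\noindent \textbf{Balanced Prices:}
A price vector $p$ is \emph{balanced} if $p_v=S_v(p)$ for every item $v$. To see that one exists, minimize the convex coercive function
\[
\frac12\sum_v\pi_v^2-\sum_e\int_0^{\pi(e)}\E[(w_e-t)^+]\,dt
\]
over $\pi\ge0$. Its partial derivative $\pi_v-S_v(\pi)$ is not positive when $\pi_v=0$, so it vanishes at the minimizer. By Observation \ref{obs:accounting}, balanced prices satisfy
\begin{equation}
\label{eq:balanced}
\ALG(p)\ge R(p),\qquad \LP\le D(p)=R(p)+\sum_e|e|\,s_e(p)\le(d+1)R(p).
\end{equation}
This recovers the known ratio of $1/(d+1)$.

\section{A Positive Result for Graphs}
\label{sec:graphs}

In this section every buyer wants exactly two items. It is convenient to measure demand on a logarithmic scale. The \emph{rate} of buyer $e$ is $h_e=-\ln(1-x_e)$, and the \emph{load} of item $v$ is $\Lambda_v=\sum_{e\ni v}h_e$. A set of buyers of total rate $h$ contains no active buyer with probability exactly $\exp(-h)$. We use the constants
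\[
b=0.8,\qquad \beta=0.87,\qquad \lambda=0.6,
\]
which are, respectively, the cap on the load, the weight of the balanced price, and the share of a surcharge that is passed to the neighbors.

\begin{theorem}
\label{thm:graphs}
In every graph there is a price vector $\pi$ such that $\ALG(\pi)\ge0.336\cdot\LP$ for every arrival order.
\end{theorem}
\begin{proof}
We begin with the prices. The proofs of the three claims below appear in Appendix \ref{app:graphs}.

\begin{claim}
\label{claim:prices}
There are prices $\pi\ge0$ and surcharges $c\ge0$ such that for every item $v$,
\[
\pi_v=\beta S_v(\pi)+c_v+\lambda\sum_{e=\{u,v\}}h_e(\pi)\,c_u,
\]
where the sum is over all the buyers of $v$. Moreover, $\Lambda_v(\pi)\le b$ for every $v$, with equality if $c_v>0$.
\end{claim}

Fix such $\pi$ and $c$. Summing over the items gives $|\pi|=2\beta R+\sum_uc_u(1+\lambda\Lambda_u)$, and $\Lambda_u=b$ whenever $c_u>0$. Thus
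\begin{equation}
\label{eq:dual}
\LP\le D(\pi)=(1+2\beta)R+(1+\lambda b)\sum_uc_u=2.74\,R+1.48\sum_uc_u .
\end{equation}
Next, substitute the prices into the first expression in \eqref{eq:accounting} and use $f_e\ge\Pr[N_e=0]$. We get
\begin{equation}
\label{eq:primal}
\ALG(\pi)\ge\sum_e s_e\Big(\beta\,\E[N_e]+\Pr[N_e=0]\Big)+\sum_uc_u\Big(\sigma_u+\lambda\sum_{e=\{u,z\}}h_e\sigma_z\Big).
\end{equation}
We compare \eqref{eq:primal} with \eqref{eq:dual} term by term. For the surcharges, we show that an item whose load is at the cap is either sold often or has neighbors that are sold often.

\begin{claim}
\label{claim:surcharge}
If all loads are at most $b$ and $\Lambda_u=b$, then
$\sigma_u+\lambda\sum_{e=\{u,z\}}h_e\sigma_z\ge0.499$.
\end{claim}

For the surplus, the bad outcome is $N_e=1$. If the total rate on the two items of $e$ is not much more than $b$, then both items often remain unsold. If it is much more than $b$, then this demand cannot all pass through one third item, whose load is also capped. In that case the two items are sometimes sold to two different buyers. The next claim quantifies this tradeoff.

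\begin{claim}
\label{claim:surplus}
If all loads are at most $b$, then $\beta\,\E[N_e]+\Pr[N_e=0]\ge0.92064$ for every buyer $e$.
\end{claim}

Since $0.92064=0.336\cdot2.74$ and $0.499>0.336\cdot1.48$, the theorem follows.
\end{proof}

\section{Hyper-graphs}
\label{sec:hyper}

We now allow bundles of any size up to $d$. Here we stay close to the balanced prices $p$. If \eqref{eq:balanced} is nearly tight, then $p$ nearly minimizes $D$. This lets us move to nearby prices at which the expected demand for every item with a positive price is close to $1$. At such prices we look for slack $g_e$ in \eqref{eq:accounting}. The obstacle is a buyer who is almost surely active, since she can block her neighbors with near certainty. If buyers who are likely to be active hold a noticeable share of the surplus, their own purchases provide the slack. Otherwise we can afford to price them down, and then two items of a bundle are sold with probability bounded away from zero.

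\begin{theorem}
\label{thm:hyper}
For every $d\ge2$ and every hyper-graph with edges of size at most $d$, there is a price vector $\pi$ such that $\ALG(\pi)\ge\LP/(d+1-10^{-7d})$ for every arrival order.
\end{theorem}
\begin{proof}
Let
\[
\eps=\frac1{8d},\qquad \gamma=\frac{9^{-3d}}{9d},\qquad \theta=\frac{\gamma}{114d^2},\qquad \eta=\frac{3^{-d}\theta}{33d^2}.
\]
Then $\eta=3^{-7d}/(33858\,d^5)\ge10^{-7d}$, because $33858\le185^d$ and $d^5\le7^d$ for $d\ge2$. It suffices to prove the ratio $1/(d+1-\eta)$.

Let $p$ be balanced. If $R(p)=0$ then $\LP=0$ and there is nothing to prove, so we scale the values to make $R(p)=1$. If $\LP\le d+1-\eta$, then $p$ itself is good enough by \eqref{eq:balanced}. We may thus assume that $d+1-\eta<\LP\le D(p)\le d+1$, which gives
\begin{equation}
\label{eq:tight}
D(p)-\LP<\eta\qquad\text{and}\qquad\sum_e(d-|e|)\,s_e(p)=d+1-D(p)<\eta .
\end{equation}
We will find prices with $\ALG(\pi)\ge1+\eta$. This is enough, since $(1+\eta)(d+1-\eta)\ge d+1\ge\LP$.

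To measure the surplus of buyers who are likely to be active, define
\[
Q(\pi)=\sum_e\int_{\pi(e)}^\infty\Big(\Pr[w_e>t]-\tfrac12\Big)^+dt .
\]
For $\kappa\in\{0,1\}$, let $\psi_\kappa(x)=x+\kappa(x-\frac12)^+$, and let $\pi^\kappa$ minimize the convex coercive function
\begin{equation}
\label{eq:prox}
D(\pi)+\kappa\,Q(\pi)+\eps\,\|\pi-p\|_1
\end{equation}
over $\pi\ge0$. The next claim collects the properties of these two vectors. Its proof, and that of Claim \ref{claim:double}, are in Appendix \ref{app:hyper}.

\begin{claim}
\label{claim:prox}
Let $\pi=\pi^\kappa$ and $\Delta=\|\pi-p\|_1$. Then:
\begin{enumerate}
\item For every item $v$ we have $\sum_{e\ni v}\psi_\kappa(x_e(\pi))\le1+\eps$, and this sum is at least $1-\eps$ if $\pi_v>0$.
\item $\Delta\le8d\,(\eta+\kappa\,Q(p))$ and $R(\pi)\ge1-\eta-\Delta$.
\item $\sum_e(s_e(\pi)-s_e(p))^+\le2\Delta$ and $\sum_e(s_e(p)-s_e(\pi))^+\le\eta+3\Delta$.
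\item $\sum_v(S_v(\pi)-\pi_v)^+\le(2d+1)\Delta$.
\end{enumerate}
\end{claim}

By parts 2 and 4, Observation \ref{obs:accounting}, and $2d+2\le3d$, both vectors satisfy
\begin{equation}
\label{eq:base}
\ALG(\pi)\ge1-\eta-3d\Delta+\sum_es_e(\pi)\,g_e .
\end{equation}
We choose between them according to $Q(p)$, which does not depend on the order.

\vspace{2mm}
\noindent Case I: $Q(p)\ge\theta$. We post $\pi=\pi^0$, so $\Delta\le8d\eta$. In passing from $p$ to $\pi$, the term of buyer $e$ in $Q$ drops by at most $(s_e(p)-s_e(\pi))^+$. Hence $Q(\pi)\ge\theta-\eta-3\Delta$.

Call $e$ \emph{likely} if $x_e(\pi)>1/2$. Only likely buyers contribute to $Q(\pi)$, and each contributes at most $s_e(\pi)/2$. At each item of a likely buyer $e$, the probabilities $x_{e'}$ of the other buyers sum to at most $1/2+\eps\le2/3$. By independence and the inequality $\prod_i(1-x_i)\ge1-\sum_ix_i$, with probability at least $3^{-d}$ no other active buyer wants an item of $e$. It follows that $g_e\ge\Pr[e\text{ buys}]\ge3^{-d}/2$, and so $\sum_es_eg_e\ge3^{-d}Q(\pi)$. Now \eqref{eq:base} gives
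\[
\ALG(\pi)\ge1+3^{-d}\theta-2\eta-4d\Delta\ge1+33d^2\eta-2\eta-32d^2\eta\ge1+\eta .
\]

\noindent Case II: $Q(p)<\theta$. We post $\pi=\pi^1$, so $\Delta\le16d\theta$. Call $e$ \emph{full} if $|e|=d$ and all its items have positive prices.

\begin{claim}
\label{claim:double}
At the prices $\pi^1$, every full buyer $e$ has $\Pr[N_e\ge2]\ge\gamma$.
\end{claim}

Almost all the surplus belongs to full buyers. Indeed, buyers with $|e|<d$ have total surplus at most $\eta+2\Delta$, by \eqref{eq:tight} and part 3 of Claim \ref{claim:prox}. Buyers who want an item of price $0$ have total surplus at most $(2d+1)\Delta$, by part 4. By part 2, the full buyers are left with at least $1-2\eta-(2d+4)\Delta\ge1-2\eta-4d\Delta$. Each of them has $g_e\ge\gamma$, so \eqref{eq:base} gives
\[
\ALG(\pi)\ge1+\gamma-3\eta-7d\Delta\ge1+114d^2\theta-3\theta-112d^2\theta\ge1+\eta . \qedhere
\]
\end{proof}

\section{Distributions with Atoms}
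\label{sec:atoms}

We used continuity to tune the demand for each item to a prescribed level. When values have atoms, the same effect is obtained by breaking ties at random.

\begin{proposition}
\label{prop:atoms}
Let the values be independent and nonnegative with finite means, and otherwise arbitrary. There are prices $\pi$ and probabilities $r_e$, independent of the order, for which the guarantees of Theorems \ref{thm:graphs} and \ref{thm:hyper} hold when a buyer with $w_e=\pi(e)$ is active independently with probability $r_e$.
\end{proposition}
\begin{proof}
For $\delta\in(0,1]$ let $w_e^\delta=w_e+\delta\xi_e$, where the $\xi_e$ are independent and uniform on $[0,1]$. These values are continuous, and their benchmark is at least $\LP$. Let $\pi^\delta$ be the prices that the relevant theorem gives for them.

These prices are bounded uniformly in $\delta$. In Claim \ref{claim:prices} one box works for all $\delta\le1$. In Theorem \ref{thm:hyper} we have $p_v\le R(p)$ and $\|\pi^\delta-p\|_1\le R(p)$, where $R(p)\le\sum_e(\E[w_e]+1)$. We can therefore take a sequence $\delta\to0$ along which $\pi^\delta$ converges to some $\pi$, and along which $\Pr[\delta\xi_e>\pi^\delta(e)-\pi(e)]$ converges to some $r_e$ for each $e$.

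If $w_e\ne\pi(e)$, then eventually $e$ is active exactly when $w_e>\pi(e)$. Given $w_e=\pi(e)$, the probability that she is active tends to $r_e$. By dominated convergence, both $\Pr[e\text{ is active}]$ and $\E[w_e^\delta\cdot\mathbf{1}\{e\text{ is active}\}]$ tend to the corresponding quantities under $(\pi,r)$. For a fixed order the welfare equals $\sum_ef_e\cdot\E[w_e^\delta\cdot\mathbf{1}\{e\text{ is active}\}]$, and $f_e$ is a polynomial in the probabilities of being active. The guarantee thus passes to the limit.
\end{proof}

We do not know whether $1/3$ can be beaten when the distributions have atoms and all ties must be resolved in the same way. We leave this, and the optimal ratio of static prices, as open problems.

\appendix

\section{Graphs: Proofs}
\label{app:graphs}

Throughout this section let $a=1-\exp(-b)$, so that $a>0.5506$.

\vspace{2mm}

\noindent\textbf{Proof of Claim \ref{claim:prices}:} \emph{There are prices and surcharges that satisfy the price equation, such that all loads are at most $b$ and every item with a positive surcharge has load $b$.}

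\begin{proof}
Let $A_v(\pi)=1-\prod_{e\ni v}(1-x_e(\pi))$ be the probability that some buyer of $v$ is active, and let $\tilde h_e(\pi)=\min\{h_e(\pi),b\}$. Both are continuous in $\pi$. Choose $B>0$ with $\sum_e\Pr[w_e>B]<a$, and let $B'=\sum_e\E[w_e]+B(1+b|E|)$. Map $(\pi,c)\in[0,B']^V\times[0,B]^V$ to $(\pi',c')$, where
\[
\pi'_v=\beta S_v(\pi)+c_v+\lambda\sum_{e=\{u,v\}}\tilde h_e(\pi)\,c_u,\qquad
c'_v=\min\big\{B,\,(c_v+A_v(\pi)-a)^+\big\}.
\]
This is a continuous map of a box to itself, so by Brouwer's theorem it has a fixed point $(\pi,c)$.

If $c_v=B$ then $\pi_v\ge B$, so $A_v<a$ and $c'_v<B$, a contradiction. Hence $c_v<B$ for all $v$. The equation $c'_v=c_v$ then says that $A_v\le a$, with equality if $c_v>0$. Since $A_v=1-\exp(-\Lambda_v)$, this is the required condition on the loads. In particular $\tilde h_e=h_e$ for all $e$, so the price equation holds too.
\end{proof}

\noindent\textbf{Proof of Claim \ref{claim:surcharge}:} \emph{If all loads are at most $b$ and $\Lambda_u=b$, then $\sigma_u+\lambda\sum_{e=\{u,z\}}h_e\sigma_z\ge0.499$.}

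\begin{proof}
Number the buyers of $u$ as $1,\dots,n$ in their order of arrival, and let $z_j$ be the other item of buyer $j$. Let $m_j$ be the probability that $z_j$ is sold before $j$ arrives. An item is sold only if one of its buyers is active, so $m_j\le\sigma_{z_j}\le a$.

Let $y_j$ be the probability that $u$ is sold to one of the buyers $1,\dots,j$. A union bound gives $f_j\ge1-y_{j-1}-m_j$, and therefore
\[
y_j=y_{j-1}+x_jf_j\ge(1-x_j)\,y_{j-1}+x_j(1-m_j).
\]
Let $t_j=\sum_{i>j}h_i$, so that $0=t_n\le\dots\le t_0=b$. Unrolling the recursion,
\[
\sigma_u=y_n\ge\sum_j(1-m_j)\,x_j\prod_{i>j}(1-x_i)=\sum_j(1-m_j)\int_{t_j}^{t_{j-1}}\exp(-t)\,dt .
\]
Define $m(t)=m_j$ for $t\in[t_j,t_{j-1})$. This interval has length $h_j$, and $0\le m(t)\le a$. Hence
\begin{align*}
\sigma_u+\lambda\sum_jh_j\sigma_{z_j}
&\ge\int_0^b\Big((1-m(t))\exp(-t)+\lambda\,m(t)\Big)dt
=a-\int_0^bm(t)\big(\exp(-t)-\lambda\big)dt\\
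&\ge a-a\int_0^{\ln(1/\lambda)}\big(\exp(-t)-\lambda\big)dt
=a\lambda\Big(1+\ln\frac1\lambda\Big).
\end{align*}
The last expression exceeds $0.5506\cdot0.9064>0.499$.
\end{proof}

For Claim \ref{claim:surplus} we need an elementary inequality. It says that demand in excess of $b$ cannot be concentrated on one neighbor.

\begin{claim}
\label{claim:cross}
Let $k_z,\ell_z\ge0$ be finitely many numbers with $k_z+\ell_z\le b$ for every $z$. Suppose that $K=\sum_zk_z\le b$ and $L=\sum_z\ell_z\le b$, and let $T=K+L$. Then
\[
\sum_{z\ne z'}k_z\ell_{z'}\ \ge\ b(T-b)-T^2/8 .
\]
\end{claim}
\begin{proof}
Denote the left-hand side by $X$ and let $t=T-b$. We may assume that $t>0$. Note that $K,L\ge t$. From $(b-K)(b-L)\ge0$ we get $KL\ge bt$, and from $T^2\ge4bt$ we get $bt/2\ge bt-T^2/8$. So we are done whenever $X\ge KL/2$.

If $\ell_z\le L/2$ for all $z$, then $X=\sum_zk_z(L-\ell_z)\ge KL/2$. Otherwise, fix $z$ with $\ell_z>L/2$ and write $k=k_z$ and $\ell=\ell_z$. Keeping only the terms that involve $z$,
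\begin{equation}
\label{eq:cross}
X\ge k(L-\ell)+\ell(K-k)=\frac{KL}2+2\Big(\ell-\frac L2\Big)\Big(\frac K2-k\Big).
\end{equation}
This settles the case $k\le K/2$. In the remaining case $k>K/2$ and $\ell>L/2$. By symmetry assume that $\ell\le k$, so that $\ell\le b/2$. The bound in \eqref{eq:cross} decreases in $k$, and $k\le b-\ell$. Substituting $b-\ell$ for $k$ and using $K=b+t-L$,
\[
X\ge\ell t+(L-\ell)(b-2\ell)\ge\ell t+(t-\ell)(b-2\ell)=bt-\ell T+2\ell^2\ge bt-T^2/8. \qedhere
\]
\end{proof}

\noindent\textbf{Proof of Claim \ref{claim:surplus}:} \emph{If all loads are at most $b$, then $\beta\,\E[N_e]+\Pr[N_e=0]\ge0.92064$ for every buyer $e$.}

\begin{proof}
Let $e=\{u,v\}$, and call a buyer \emph{outer} if she wants exactly one of $u$ and $v$. For $z\notin\{u,v\}$, let $k_z$ be the total rate of the buyers of $\{u,z\}$, and let $\ell_z$ be the total rate of the buyers of $\{v,z\}$. Since all loads are at most $b$, these numbers satisfy the conditions of Claim \ref{claim:cross}. We use $K$, $L$ and $T$ as in that claim, so $T\le1.6$ is the total rate of the outer buyers.

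We first construct an event on which both $u$ and $v$ are sold. Which buyers buy depends only on which buyers are active. We may therefore generate the active set as follows. Each buyer $e'$ receives \emph{marks} in $[0,1]$ from an independent Poisson process of intensity $h_{e'}$, and she is active if she has at least one mark. (The marks have nothing to do with the arrival order.) For distinct items $z,z'\notin\{u,v\}$, let $I$ be the set of buyers who want $z$ but whose bundle is not $\{u,z\}$, or who want $z'$ but whose bundle is not $\{v,z'\}$. Let $F_{z,z'}$ be the event that:
\begin{enumerate}
\item no buyer in $I$ has a mark;
\item the outer buyers of $u$ have a mark, and the smallest one belongs to a buyer of $\{u,z\}$;
\item the outer buyers of $v$ have a mark, and the smallest one belongs to a buyer of $\{v,z'\}$.
\end{enumerate}
On this event some buyer of $\{u,z\}$ is active, and $z$ can be sold only together with $u$. When that buyer arrives, either $u$ is already sold or she buys it. The same holds for $v$, so $N_e=2$.

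The total rate of $I$ is at most $2b$, so the first condition has probability at least $\exp(-2b)$. Given the first condition, the other two are independent, as they concern disjoint sets of buyers. The buyers of $\{u,z\}$ are not in $I$, and the outer buyers of $u$ that are not in $I$ have total rate at most $K$. So the second condition has conditional probability at least
\[
\int_0^1k_z\exp(-Kt)\,dt\ge k_z\exp(-K/2),
\]
by Jensen's inequality. Similarly, the third has conditional probability at least $\ell_{z'}\exp(-L/2)$. The events $F_{z,z'}$ are disjoint, because the smallest marks determine $z$ and $z'$. By Claim \ref{claim:cross}, their union $F$ satisfies
\begin{equation}
\label{eq:F}
\Pr[F]\ge\exp(-1.6-T/2)\,\phi(T),\qquad\text{where }\ \phi(T)=0.8(T-0.8)-T^2/8 .
\end{equation}

Now consider the variable $\beta N_e+\mathbf{1}\{N_e=0\}$, which is always at least $\beta$. With probability $\exp(-T)$ no outer buyer is active. Then $u$ and $v$ can only be sold together, so the variable is at least $1$. On the disjoint event $F$ it equals $2\beta$. Its expectation is therefore at least $0.87+0.13\exp(-T)+0.87\Pr[F]$, and it remains to show that
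\begin{equation}
\label{eq:goal}
0.13\exp(-T)+0.87\Pr[F]\ge0.05064 .
\end{equation}
For $T\le0.94$ the first term suffices, since $0.13\exp(-0.94)>0.0507$. For $T\in[0.94,1.6]$, by \eqref{eq:F} it is enough that
\[
\Psi(T)=0.13\exp(-T/2)+0.87\exp(-1.6)\,\phi(T)-0.05064\exp(T/2)
\]
is nonnegative. We have $\phi''=-1/4$ and $0.87\exp(-1.6)>0.1756>0.13$, so $\Psi$ is concave and we only need to check the endpoints. At $T=0.94$ we have $\phi(T)=0.00155>0$, and the first term of $\Psi$ exceeds the last by the bound just used. At $T=1.6$ we have $\phi(T)=0.32$, and $\Psi(1.6)>0.0584+0.0561-0.1128>0$. This proves \eqref{eq:goal}.
\end{proof}

\section{Hyper-graphs: Proofs}
\label{app:hyper}

\noindent\textbf{Proof of Claim \ref{claim:prox}:}

\begin{proof}
The function $D+\kappa Q$ is continuously differentiable on the nonnegative orthant, and its partial derivative in $\pi_v$ is $1-\sum_{e\ni v}\psi_\kappa(x_e(\pi))$. The last term of \eqref{eq:prox} is $\eps$-Lipschitz in $\pi_v$. At the minimizer, neither raising $\pi_v$ nor lowering it (when it is positive) decreases \eqref{eq:prox}. This gives part 1.

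Comparing the values of \eqref{eq:prox} at $\pi$ and at $p$, and using $D(\pi)\ge\LP$, $Q(\pi)\ge0$ and \eqref{eq:tight}, we get $\eps\Delta\le\eta+\kappa Q(p)$. Also,
\[
R(\pi)=D(\pi)-|\pi|\ge D(p)-\eta-|p|-\Delta=1-\eta-\Delta .
\]
This gives part 2.

The integral formula for the surplus shows that $s_e(\pi)-s_e(p)\le x_e(\pi)\,(p(e)-\pi(e))^+$. By part 1 we have $\sum_{e\ni v}x_e(\pi)\le2$ for every $v$, so
\[
\sum_e(s_e(\pi)-s_e(p))^+\le\sum_v(p_v-\pi_v)^+\sum_{e\ni v}x_e(\pi)\le2\Delta .
\]
The sum $\sum_e(s_e(p)-s_e(\pi))^+$ exceeds this one by exactly $R(p)-R(\pi)\le\eta+\Delta$. This gives part 3.

Finally, $S_v(p)=p_v$ implies $(S_v(\pi)-\pi_v)^+\le(S_v(\pi)-S_v(p))^++|p_v-\pi_v|$. Each buyer appears in at most $d$ of the sums $S_v$, so part 4 follows from part 3.
\end{proof}

\noindent\textbf{Proof of Claim \ref{claim:double}:} \emph{At the prices $\pi^1$, every full buyer $e$ has $\Pr[N_e\ge2]\ge9^{-3d}/(9d)$.}

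\begin{proof}
Give each buyer $i$ the \emph{weight} $\mu_i=\psi_1(x_i)$, so that $\frac23\mu_i\le x_i\le\mu_i$. By part 1 of Claim \ref{claim:prox}, the total weight at each item is at most $1+\eps\le17/16$. In particular $x_i\le25/32$, and in this range $1-x_i\ge\exp(-2x_i)$. So with probability at least $\exp(-17/8)>1/9$ no buyer of a given item is active. By independence, if every buyer in some set wants at least one of $n$ given items, then with probability at least $9^{-n}$ the set contains no active buyer.

A \emph{witness} is either a single buyer who wants at least two items of $e$ (possibly $e$ herself), or a pair of buyers with disjoint bundles, each of whom wants exactly one item of $e$. Its weight is the product of the weights of its members. A witness \emph{occurs} if its members are active, and no other active buyer wants an item of $e$ or an item of one of its members. At most $3d$ items are involved, so a witness occurs with probability at least $\frac49\cdot9^{-3d}$ times its weight. When it occurs, its members buy and $N_e\ge2$. Two different witnesses cannot occur together, since an occurring witness is exactly the set of active buyers who want an item of $e$. It therefore suffices to show that the total weight of the witnesses is at least $1/(4d)$.

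If the single-buyer witnesses have total weight at least $1/(4d)$, we are done. Otherwise, for $u\in e$ let $E_u$ be the set of buyers whose only item in $e$ is $u$. Since $\pi_u>0$, the weight of $E_u$ is at least
\[
\rho=1-\eps-\frac1{4d}=1-\frac3{8d}.
\]
Scale the weights down so that each $E_u$ has weight exactly $\rho$. The ordered pairs of buyers from two different sets $E_u$ then have total weight $d(d-1)\rho^2$. Such a pair is a witness unless its members share an item outside $e$.

For $z\notin e$, let $m_{z,u}$ be the weight of the buyers in $E_u$ who want $z$, and let $m_z=\sum_{u\in e}m_{z,u}\le1+\eps$. Each of these buyers has at most $d-1$ items outside $e$, so $\sum_zm_z\le d(d-1)\rho$. By the Cauchy--Schwarz inequality, the ordered pairs that share an item have weight at most
\[
\sum_z\Big(m_z^2-\sum_{u\in e}m_{z,u}^2\Big)\le\Big(1-\frac1d\Big)\sum_zm_z^2\le(d-1)^2(1+\eps)\rho .
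\]
The remaining ordered pairs have weight at least
\[
(d-1)\rho\,\big(d\rho-(d-1)(1+\eps)\big)\ge(d-1)\rho\,\Big(d-\frac38-d+\frac78\Big)\ge\frac\rho2 .
\]
Each witness is counted twice, so the witnesses have total weight at least $\rho/4\ge13/64>1/(4d)$.
\end{proof}

\end{document}
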